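\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Net}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Szemer\'edi--Trotter bounds for algebraic curves]{On Szemer\'edi--Trotter bounds for algebraic curves and Cartesian products in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Cartesian product $A\times A$ over an arbitrary field and a set $H$ of irreducible algebraic curves of bounded degree form $O(|A|^{4/3}|H|^{2/3})$ incidences, provided that $|H|\le |A|^{1+c}$ for a small constant $c>0$ and, in characteristic $p$, that $|A|\le p^{1-\eps}$. This is the Szemer\'edi--Trotter bound, and it is sharp. In positive characteristic it was known for families of curves with two parameters. Here the number of parameters is arbitrary, so that all M\"obius hyperbolae, and indeed all conics, are covered. We also show that the main term is due only to lines written in other coordinates. For circles of arbitrary centres and radii, for instance, the bound improves to the optimal $O(|A|^2)$.
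\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ and denote its characteristic by $p$, with the convention $p=\infty$ in characteristic zero. By a \emph{curve} in the plane we mean an algebraic curve that is irreducible over the algebraic closure of $\F$. For a finite set $A\subset\F$ and a finite set $H$ of curves of degree at most $d$, put
$$
\sigma(A,H):=\sum_{h\in H}|h\cap(A\times A)|\,.
$$
For a general point set $P$ we write $I(P,H)$ for the number of incidences. A curve is \emph{$k$-rich} if it contains at least $k$ of the points.

One always has $\sigma(A,H)\le d|A||H|$, and for $|H|\le|A|$ this cannot be improved, as parallel lines and an arithmetic progression show. For larger sets of real lines the Szemer\'edi--Trotter theorem \cite{ST} gives
\begin{equation}\label{e:st}
\sigma(A,H)\ll |A|^{4/3}|H|^{2/3}+|H|\,.
\end{equation}
Sharir and Zahl \cite{SZ}, by cutting curves into pseudo-segments, showed that \eqref{e:st} persists for all real curves of bounded degree, as long as $H$ is not too large. We ask whether the same is true in positive characteristic, where there is nothing to cut.

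\smallskip
We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$. The constant $C$ may depend on $d$ and on the parameter $\eps$ below, but not on the field. The word ``bounded'' is used in the same sense. A \emph{family} of curves is a constructible set of their equations, taken up to scalars. It has \emph{complexity} at most $t$ if it is described by at most $t$ polynomial equations and inequations of degree at most $t$.

\smallskip
The first result for a family with three parameters concerns M\"obius hyperbolae, the graphs of linear-fractional maps.

\begin{theorem}[Bourgain \cite{Bour}]\label{th:bourgain}
For every $\eps>0$ there is $\delta>0$ with the following property. Suppose that $A\subset\F_p$ is large enough, that $|A|<p^{1-\eps}$, and that $H\subset SL_2(\F_p)$ has more than $|A|^{1+\eps}$ elements, with fewer than $|H|^{1-\eps}$ in any coset of a proper subgroup. Then $\sigma(A,H)<|A|^{1-\delta}|H|$.
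\end{theorem}

Explicit estimates in special cases or for larger $H$ were found by Shkredov \cite{Sh}, Rudnev and Wheeler \cite{RW}, and Warren and Wheeler \cite{WW}. Rudnev and Wheeler proved that there are $O(|A|^7/k^5)$ $k$-rich M\"obius hyperbolae if $k>\sqrt{|A|}$ and $|A|<\sqrt p$. They pointed out that these methods are tied to the M\"obius group, and do not survive even a rotation of the hyperbolae by $45^\circ$.

The subject changed when Lewko \cite{Lew}, and independently Miao and Xie \cite{MX}, proved the Szemer\'edi--Trotter theorem for lines in positive characteristic. Le Quang-Ham extended Lewko's argument to two-parameter families.

\begin{theorem}[Le Quang-Ham {\cite[Theorem 1.2]{Le}}]\label{th:le}
Let $f\in\F[x,y,t_1,t_2]$ have bounded degree. Let $H$ be a finite set of curves, each a component of the zero set of a nonzero polynomial $f(\cdot,\cdot,t_1,t_2)$ with $t_1,t_2\in\F$. Then for every finite $P\subset\F^2$,
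\begin{equation}\label{e:le}
I(P,H)\ll (|P||H|)^{2/3}+|P|+|H|+\frac{|P||H|}{p}\,.
\end{equation}
\end{theorem}

With more parameters, the known approach is to fix enough points on a curve to get back to lines. This was done by Zhi \cite{Zhi} for M\"obius hyperbolae and by Makhul and Warren \cite{MW} for any degree. For small $A$ it bounds the number of $k$-rich M\"obius hyperbolae by $O(|A|^6/k^4)$. When $k$ is close to $|A|$, this is the square of what \eqref{e:st} predicts. Over $\C$ one has the bound $O(|A|^6/k^5)$ of Solymosi and Tardos \cite{SoTa}, which is still weaker than \eqref{e:st}.

\smallskip
Our main result removes the restriction on the number of parameters.

\begin{theorem}\label{th:main}
For every $d\ge1$ and $0<\eps<1$ there is $c=c(d,\eps)>0$ such that the following holds. Let $A\subset\F$ with $|A|\le p^{1-\eps}$, and let $H$ be any finite set of curves of degree at most $d$. Then
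\begin{equation}\label{e:main}
\sigma(A,H)\ll |A|^{4/3}|H|^{2/3}+|A|^{1-c}|H|\,.
\end{equation}
In particular, \eqref{e:st} holds whenever $|H|\le|A|^{1+3c}$.
\end{theorem}

The first term is sharp, and we can say which curves are responsible for it. Let $\Gamma,\Gamma'$ be curves of degree at most $3d^2$, neither a vertical line. We think of them as the graphs of algebraic functions $\alpha(x)$ and $\beta(y)$. The \emph{net} $\Net(\Gamma,\Gamma')$ consists of the curves of degree at most $d$, other than lines parallel to the axes, which solve the equation
\begin{equation}\label{e:ode}
y''=\alpha\, y'-\beta\, y'^2\,.
\end{equation}
Precisely, we ask that at infinitely many points $(x,y)$ of the curve, over the algebraic closure, \eqref{e:ode} hold for some $\alpha,\beta$ with $(x,\alpha)\in\Gamma$ and $(y,\beta)\in\Gamma'$. The derivatives are computed by implicit differentiation.

Over $\C$ the solutions of \eqref{e:ode} are $\varphi(y)=\lambda\psi(x)+\mu$, where $\psi''/\psi'=\alpha$ and $\varphi''/\varphi'=\beta$. So the members of a net are straight lines after a change of coordinate on each axis. For example, $\alpha=-2/x$, $\beta=0$ gives the hyperbolae $y=\lambda/x+\mu$. We shall see that a net has dimension at most two when $p$ is large.

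\begin{theorem}\label{th:nonets}
In Theorem \ref{th:main}, suppose that $H$ lies in a family of complexity at most $t$ which meets every net in dimension at most one. Then
\begin{equation}\label{e:nonets}
\sigma(A,H)\ll_t |A|^2+|A|^{1-c}|H|\,.
\end{equation}
\end{theorem}

This beats \eqref{e:st} by a power of $|A|$ when $|H|=|A|^{1+\eta}$ with $0<\eta<3c$. To our knowledge it is new over $\R$ as well.

The limitation of both theorems is the constant $c$. It comes from a compactness argument, and we give no value for it. In particular we do not reach the Szemer\'edi--Trotter bound in the range $|H|\sim|A|^2$.

\smallskip
The proof has three parts. The first is an intermediate bound, Theorem \ref{th:inter}: there are at most $|A|K^{O(1)}$ curves that are $|A|/K$-rich. What matters is the first power of $|A|$. We use Lewko's scheme of interpolation followed by a count of contacts, in the space of all equations. The contacts are counted by a differentiation argument of the kind found in Philippon's zero estimates \cite{Phi} and Faltings's product theorem \cite{Fal}.

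The intermediate bound applies equally to compositions of rich curves. Hence a set of about $|A|$ very rich curves does not grow under composition. The second part, Theorem \ref{th:conc}, deduces that such a set concentrates on one-parameter families. Finding a group in this situation is an idea of Elekes and Szab\'o \cite{ES}. We use it in the form developed by Hrushovski \cite{Hru} and Bays and Breuillard \cite{BB}. Bays and Zou \cite{BZ} have related results on rich curves in characteristic zero, as do Elekes and Kir\'aly \cite{EK} for real M\"obius maps.

These two parts lose powers of $|A|$, and the third recovers all the losses. To a curve moving in a one-parameter family we attach a pair $(\Gamma,\Gamma')$, by a derivative test in the spirit of Elekes and R\'onyai \cite{ER}. The curve then lies in $\Net(\Gamma,\Gamma')$. We show that for almost all incidences, $\Gamma$ is determined by the abscissa of the point and $\Gamma'$ by its ordinate. So the grid falls apart into disjoint rectangles, each served by a single net, and Theorem \ref{th:le} applies to each rectangle.

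\section{Some applications}

Throughout this section $|A|\le p^{1-\eps}$, and $c$ is the constant of Theorem \ref{th:main}.

\begin{cor}\label{cor:rich}
There is $C=C(d,\eps)$ such that for $k\ge C|A|^{1-c}$ the number of $k$-rich curves of degree at most $d$ in $A\times A$ is $O(|A|^4/k^3)$. Moreover, if $|H|\ge|A|^{1+\eta}$ with $0<\eta\le3c$, then
$$
\sigma(A,H)\ll|A|^{1-\eta/3}|H|\,.
$$
\end{cor}

\begin{proof}
For a finite set $H$ of $k$-rich curves we have $k|H|\le\sigma(A,H)$, and the last term of \eqref{e:main} can be absorbed in the left-hand side. The second claim is immediate from \eqref{e:main}.
\end{proof}

Thus, for small $\eta$, the saving in Theorem \ref{th:bourgain} is $\eta/3$, with no assumption about subgroups. In this generality it cannot be improved. Take $A=\{1,\dots,N\}$ and $2\le K\le N^{\eps/2}$, with $N$ large. For coprime $u,v\in(K/2,K]$ there are $\gg NK$ lines $vy=ux+w$ with $\gg N/K$ points in $A\times A$. This gives $\gg NK^3$ distinct lines, which matches Corollary \ref{cor:rich}. Replacing $x$ by $1/x$ and $A$ by $A\cup A^{-1}$ turns them into hyperbolae.

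The next statement covers all circles ($\kappa=1$), and all hyperbolae turned by $45^\circ$, that is all Minkowski circles ($\kappa=-1$).

\begin{cor}\label{cor:circles}
One has $\sigma(A,H)\ll|A|^2+|A|^{1-c}|H|$ in each of the following cases.
\begin{enumerate}
\item[(i)] For a fixed $\kappa\ne0$, the set $H$ consists of conics $(x-a)^2+\kappa(y-b)^2=r$, with arbitrary $a,b$ and $r\neq0$.
\item[(ii)] The set $H$ consists of translates of one curve, which is not a line.
\end{enumerate}
\end{cor}

The term $|A|^2$ is needed: if $A=\{\sqrt1,\dots,\sqrt N\}$, then $2N$ concentric circles cover $A\times A$.

\begin{proof}
We check the hypothesis of Theorem \ref{th:nonets}. For bounded $p$ the set $A$ is bounded and there is nothing to prove. So, by the transfer principle stated in Section \ref{sec:proof}, it is enough to work in characteristic zero. Suppose the family meets a net in dimension two. By the forthcoming Lemma \ref{lem:net}, the functions $x$, $y$ and $z=y'$ on a generic curve of the intersection are algebraically independent over the field of definition, and \eqref{e:ode} holds identically.

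In case (i), differentiating the equation of the conic three times gives
$$
(1+\kappa z^2)\,y'''=3\kappa z\,y''^2=3\kappa z^3(\alpha-\beta z)^2\,.
$$
By \eqref{e:ode}, $y'''$ is a polynomial in $z$ whose coefficients are algebraic functions of $x,y$. So $1+\kappa z^2$, which has two distinct nonzero roots, divides $z^3(\alpha-\beta z)^2$. Hence $\alpha=\beta=0$ and the conic is a line, a contradiction.

In case (ii), $y''=\alpha(x)z-\beta(y)z^2$ is an algebraic function of $z$ alone, so $\alpha$ and $\beta$ are constant. Then $dz/z=d(\alpha x-\beta y)$ on the curve. An exact differential has no residues, so $z$ has no zeros or poles and is constant. Again the curve is a line.
\end{proof}

\section{An intermediate incidence bound for algebraic curves}

From now on $\F$ is algebraically closed, which is no loss of generality. Lines parallel to the axes contribute at most $\min(2|A|^2,|A||H|)$ incidences, and \emph{we exclude them from all sets of curves whose incidences we count}.

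A \emph{chart} $\Pi$ is the affine space of polynomials in $x,y$ of degree $d$ in which a specified monomial of degree $d$ has coefficient $1$. Every curve of degree $d$ has an equation $h$ in one of the $d+1$ charts, and we identify the curve with $h$. Two facts will be used repeatedly. If $p>d$, then neither $h_x$ nor $h_y$ vanishes identically on the curve $h$. Also, a nonzero tangent vector $v$ to $\Pi$ is a polynomial not divisible by $h$, so it has at most $d^2$ zeros on $h$.

\begin{theorem}\label{th:inter}
There is $C=C(d)$ with the following property. Let $P\subset\F^2$ be finite, $k\ge C$ and $L=2+|P|/k^2$. If $kL^C<p$, then there are at most $kL^C$ $k$-rich curves of degree $d$.
\end{theorem}

We need two lemmas. In both, the number of variables is bounded. For B\'ezout's inequality with multiplicities see \cite[Chapter 12]{Ful}.

\begin{lemma}\label{lem:proj}
Let $V$ be an irreducible affine variety of dimension $w$ and degree $\Delta<p$, and let $\pi:V\to\F^w$ be a dominant linear map. There is a polynomial of degree $O(\Delta)$, not identically zero on $V$, such that on its non-vanishing locus $V^\circ$ the variety $V$ is smooth and $\pi$ is \'etale.

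If $Q$ is a polynomial of degree at most $D$, not identically zero on $V$, then there is a nonzero polynomial $G$ on $\F^w$ of degree at most $D\Delta$ such that $(G\circ\pi)/Q$ is regular on $V^\circ$.
\end{lemma}

\begin{proof}
Choose coordinates so that $\pi$ is the projection to the first $w$ of them. For each remaining coordinate $z$, the image of $V$ under $(\pi,z)$ is dense in a hypersurface. Its irreducible equation $f_z$ involves $z$ and has degree at most $\Delta<p$, so $\partial f_z/\partial z$ does not vanish on $V$. Take the product of these derivatives. Where it is nonzero, the equations $f_z=0$ define a variety \'etale over $\F^w$. This variety contains $V^\circ$, and so coincides with $V$ near each point of $V^\circ$.

Let $\sum m_EE$ be the divisor of $Q$ on $V^\circ$. By B\'ezout's inequality $\sum m_E\deg\overline E\le D\Delta$. Take $G=\prod g_E^{m_E}$, where $g_E$ is the equation of the hypersurface $\overline{\pi(E)}$.
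\end{proof}

\begin{lemma}\label{lem:contact}
Let $G(y,u_2,\dots,u_w)$ be a nonzero polynomial of degree at most $D$, let $1\le T\le D$ be an integer, and put $R=D/T$. Suppose that $p$ exceeds a large enough constant times $DR^w$. Let $S\subset\F^w$ be a set of points with distinct first coordinates, at which all derivatives of $G$ of orders $0,\dots,wT$ in the variables $u_2,\dots,u_w$ vanish. Then all but $O(DR^w)$ points of $S$ are zeros of a nonzero polynomial of degree $O(R^w)$.
\end{lemma}

\begin{proof}
For $0\le i\le w$ let $\mathfrak a_i$ be the ideal generated by the $u$-derivatives of $G$ of order at most $iT$, and let $Z_i$ be its zero set. Then $Z_0\supseteq\dots\supseteq Z_w\supseteq S$. At a given point of $S$, the local dimensions of these $w+1$ sets lie between $0$ and $w-1$, so two consecutive ones agree. Hence the point lies on a common irreducible component $Z$ of some $Z_i$ and $Z_{i+1}$.

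Let $j$ be the codimension of $Z$, and $(\mathcal O,\mathfrak m)$ the local ring of $\F^w$ at the generic point of $Z$. All $u$-derivatives of order at most $T$ of elements of $\mathfrak a_i\mathcal O$ lie in $\mathfrak m$. Put $l=j$ if $dy\ne0$ on $Z$, and $l=j-1$ otherwise. Then $l$ is the rank of the $u$-directions modulo the generic tangent space of $Z$. So we can pick $l$ of the $u$-derivations, say $\partial_1,\dots,\partial_l$, and $f_1,\dots,f_l\in\mathfrak m$, so that the matrix $(\partial_af_b)$ is the identity modulo $\mathfrak m$.

Order the multi-indices $\mu\in\mathbb N^l$ with $|\mu|\le T$ by degree and then lexicographically. The sets
$$
\{f\in\mathcal O:\ \partial^\nu f\in\mathfrak m\text{ for all }\nu\preceq\mu\}
$$
are ideals containing $\mathfrak a_i$. They decrease strictly, since $f^\mu$ satisfies all the conditions with $\nu\prec\mu$, while $\partial^\mu f^\mu\equiv\mu!\ne0$. Therefore $\mathcal O/\mathfrak a_i\mathcal O$ has length at least $\binom{T+l}{l}\gg T^l$.

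On the other hand, the sum of these lengths times $\deg Z$, over all components $Z$ of $Z_i$ of codimension $j$, is at most $D^j$. This is B\'ezout's inequality for $j$ generic linear combinations of the generators of $\mathfrak a_i$.

It follows that the common components with $dy\ne0$ have total degree $O(R^w)$, and so lie in a hypersurface of degree $O(R^w)$. Those with $dy=0$ have total degree $O(DR^{w-1})$, which is less than $p$. On each of the latter $y$ is constant. Otherwise $y$ would be a nonconstant $p$th power in $\F(Z)$, and the section by a general hyperplane $y=\mathrm{const}$ would show that $\deg Z\ge p$. So each of them contains at most one point of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inter}]
We prove the following by induction on $w$. There is $C_w=C_w(d)$ such that an irreducible variety $W\subseteq\Pi$ of dimension $w$ and degree $\Delta$ contains at most $k(L\Delta)^{C_w}$ $k$-rich curves, provided that this number is less than $p$. The theorem is the case $W=\Pi$, summed over the charts. The case $w=0$ is trivial.

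Let $w\ge1$. Call a subset of $W$ \emph{thin} if it lies in a union of varieties of dimension less than $w$ and total degree $(L\Delta)^{O(1)}$. By induction it suffices to show that all but $k(L\Delta)^{O(1)}$ of the $k$-rich curves in $W$ form a thin set.

Choose a dominant linear map $\pi=(u_1,\dots,u_w):W\to\F^w$, and let $W^\circ$ be as in Lemma \ref{lem:proj}. Its complement is thin. Let $B$ be the set of $k$-rich curves in $W^\circ$. It is finite, as $k>d^2$.

\smallskip
\emph{Interpolation.} For $q=(x_q,y_q)\in\F^2$ put $W_q=\{f\in W:f(q)=0\}$. If $W_q\ne W$, then $\pi(W_q)$ lies in the zero set of a nonzero polynomial $g_q$ of degree at most $\Delta$. Put
$$
e=\lfloor k/4d\rfloor,\qquad D=\lceil 4dw\Delta Lk\rceil\,.
$$
We look for a polynomial $Q(u;x)$, of degree at most $D$ in $u=(u_1,\dots,u_w)$ and at most $e$ in $x$, such that $g_q$ divides $Q(\cdot\,;x_q)$ for every $q\in P$ with $W_q\ne W$. There are $(e+1)\binom{D+w}{w}$ unknowns and at most $|P|\Delta\binom{D+w-1}{w-1}$ linear conditions. Since $(e+1)(D+w)>w|P|\Delta$, a nonzero $Q$ exists. We regard it as a function on $W\times\F$.

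\smallskip
\emph{High contact.} Fix $h\in B$. Near $h$ the $u_i$ are \'etale coordinates on $W$; let $\partial_i$ be the corresponding derivations. Write $\Phi(f;q)=f(q)$ for the evaluation function on $W\times\F^2$. The polynomial $v_h=(\partial_1\Phi)(h;\cdot)$ is a nonzero tangent vector to $\Pi$. Consider the derivations
$$
\theta_i=(\partial_1\Phi)\,\partial_i-(\partial_i\Phi)\,\partial_1,\qquad 2\le i\le w,
$$
of the ring $\mathcal O_{W,h}[x,y]$. They annihilate $\Phi$ and raise the degree in $x,y$ by at most $d$. Let $\theta$ be a product of at most $t_0=\lfloor k/4d^2\rfloor$ of them, possibly empty. Then $(\theta Q)(h;\cdot)$ is a polynomial in $x,y$ of degree at most $e+dt_0\le k/2d$.

Let $q$ be a point of the curve $h$ with $v_h(q)\ne0$. Near $h$, the set $W_q$ is then a smooth hypersurface of $W$ with local equation $\Phi(\cdot\,;q)$, and the $\theta_i$ form a frame of vector fields on it. If in addition $q\in P$, then $Q(\cdot\,;x_q)$ is a multiple of $\Phi(\cdot\,;q)$. Hence so is $(\theta Q)(\cdot\,;q)$, and $(\theta Q)(h;q)=0$.

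There are at least $k-d^2>k/2$ such points of $P$. By B\'ezout's theorem $(\theta Q)(h;\cdot)$ vanishes on the whole curve $h$. As $t_0<p$, we conclude that for \emph{every} point $q$ of the curve $h$ with $v_h(q)\ne0$,
\begin{equation}\label{e:contact}
Q(\cdot\,;x_q)\big|_{W_q}\ \text{ vanishes at $h$ to order greater than $t_0$.}
\end{equation}

\smallskip
\emph{Counting the contacts.} For all but finitely many $z\in\F$, we have $Q(\cdot\,;z)\ne0$ and can choose points $q_h=(z,y_h)$ on the curves $h\in B$ so that the $y_h$ are distinct, $v_h(q_h)\ne0$ and $h_y(q_h)\ne0$. Fix such a $z$, and consider the algebraic set
$$
\{(f,y)\in W\times\F:\ f(z,y)=0\}\,.
$$
At each point $(h,y_h)$ it is \'etale over $W$, and its level set $y=y_h$ is $W_{q_h}$. So these points lie on at most $d$ irreducible components, each of dimension $w$, of degree at most $(d+1)\Delta$, and dominating $W$.

Let $V$ be such a component containing at least two of the points. Then $y$ is not constant on $V$, so there is a dominant linear map $\pi':V\to\F^w$ with first coordinate $y$. Apply Lemma \ref{lem:proj} to $V$, $\pi'$ and $Q(\cdot\,;z)$. We get an open set $V^\circ$ and a polynomial $G$ of degree at most $(d+1)\Delta D$. If $(h,y_h)\in V^\circ$, then by \eqref{e:contact} the restriction of $G$ to the hyperplane $y=y_h$ vanishes at $\pi'(h,y_h)$ to order greater than $t_0$.

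Now apply Lemma \ref{lem:contact} with $T=\lfloor t_0/w\rfloor\gg k$, so that $R\ll L\Delta^2$. All but $k(L\Delta)^{O(1)}$ of our points of $V$ lie on a hypersurface of degree $(L\Delta)^{O(1)}$ that does not contain $V$. Their projections to $W$ form a thin set. The conditions on $p$, in both lemmas and in the induction hypothesis, hold if $C_w$ is large enough.
\end{proof}

\section{Proof of Theorems \ref{th:main}, \ref{th:nonets}}\label{sec:proof}

We use some standard consequences of quantifier elimination for algebraically closed fields. A set defined by a first-order formula of bounded length, with arbitrary parameters, is constructible of bounded complexity. Its dimension is a definable function of the parameters, and if it is finite, its size is bounded. Finally, there is the \emph{transfer principle}: a first-order sentence that is true in characteristic zero is true for all large $p$.

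Estimate \eqref{e:le} holds whenever $H$ lies in a family of bounded complexity and dimension at most two. Indeed, we may assume that the family is an irreducible variety $W\subseteq\Pi$ of bounded degree. Say it is a surface; smaller dimensions only need fewer parameters. Let $(\pi_1,\pi_2):W\to\F^2$ be a generic linear projection. Let $f(x,y,t_1,t_2)$ be the Chow form of $W$, evaluated at the three hyperplanes $h(x,y)=0$, $\pi_1(h)=t_1$, $\pi_2(h)=t_2$. Then $f(\cdot,\cdot,t_1,t_2)$ vanishes exactly on the zero sets of the finitely many $h\in W$ above $(t_1,t_2)$, and Theorem \ref{th:le} applies.

\begin{lemma}\label{lem:net}
A net is a family of bounded complexity. If $p$ is large enough in terms of $d$, it has dimension at most two.

In characteristic zero, let $\Gamma,\Gamma'$ be defined over an algebraically closed field $\F_0$, and let $h\in\Net(\Gamma,\Gamma')$ have transcendence degree two over $\F_0$. Then the functions $x,y,y'$ on $h$ are algebraically independent over $\F_0$, and \eqref{e:ode} holds identically, with $\alpha$ algebraic over $\F_0(x)$ and $\beta$ algebraic over $\F_0(y)$.
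\end{lemma}

\begin{proof}
The definition of a net is first-order. By transfer we may work in characteristic zero. Let $h$ be any member of the net, over any extension of $\F_0$. The quadruples $(x,y,\alpha,\beta)$ with $(x,y)\in h$, $(x,\alpha)\in\Gamma$ and $(y,\beta)\in\Gamma'$ form an algebraic set with finite fibres over $h$. So \eqref{e:ode} holds identically on one of its components dominating $h$. We work in the function field of this component.

The subfield $E=\F_0(x,y,y',\alpha,\beta)$ is algebraic over $\F_0(x,y,y')$, and by \eqref{e:ode} it is closed under $d/dx$. Thus it contains all the derivatives of $y$. Now $h$ is the only polynomial $f$ in its chart for which the power series
$$
f\Big(x+\tau,\ \sum_{j\ge0}y^{(j)}\tau^j/j!\Big)
$$
in $\tau$ is zero. This is a linear system over $E$, so the coefficients of $h$ lie in $E$. Since $x$ is transcendental over $\F_0(h)$,
$$
\operatorname{trdeg}\F_0(h)+1\le\operatorname{trdeg}\F_0(x,y,y')\le3\,,
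$$
where degrees are taken over $\F_0$. Both claims follow.
\end{proof}

Now suppose $p>d$. Let $W\subset\Pi$ be an irreducible variety of dimension one, and let the curve $h$ be a smooth point of $W$, with tangent vector $v\ne0$. On the curve $h$ define the rational functions
$$
\xi=\frac{v}{h_x},\qquad \zeta=\frac{v}{h_y},\qquad
\alpha=-\frac1\xi\frac{d\xi}{dx},\qquad \beta=-\frac1\zeta\frac{d\zeta}{dy}\,.
$$
Up to sign, $\xi$ and $\zeta$ are the horizontal and vertical velocities of the moving curve. They are nonzero, and $\alpha,\beta$ do not depend on the scaling of $v$.

Let $\Gamma(h)$ and $\Gamma'(h)$ be the closures of the images of $h$ under $(x,\alpha)$ and $(y,\beta)$. They depend on $W$ too, which we suppress. Neither is a vertical line. Both have degree at most $3d^2$, because $\alpha$ and $\beta$ are ratios of polynomials of degree less than $3d$. Taking the logarithmic derivative of $y'=-\zeta/\xi$ gives \eqref{e:ode}, so
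\begin{equation}\label{e:innet}
h\in\Net\big(\Gamma(h),\Gamma'(h)\big)\,.
\end{equation}

For two curves $h_1,h_2$, the equations $h_1(x,y_1)=h_2(x,y_2)=0$ define a subset of $\F^3$ of pure dimension one and degree at most $d^2$. No coordinate is constant on any of its components. The closures of the projections of these components to the $(y_1,y_2)$-plane will be called the \emph{composites} of the pair $(h_1,h_2)$.

\begin{lemma}\label{lem:comp}
Let $W_1,W_2\subset\Pi$ be irreducible, one-dimensional and of bounded degree, and let $p$ be large enough. Then any curve $u$ is a composite of only $O(1)$ pairs $(h_1,h_2)$ such that $h_i$ is a smooth point of $W_i$ and $\Gamma(h_1)\ne\Gamma(h_2)$.
\end{lemma}

\begin{proof}
The set of such pairs has bounded complexity. So it suffices to show that it is finite in characteristic zero. Suppose not. Let $\F_0$ be an algebraically closed field over which $u,W_1,W_2$ are defined. Over an extension of $\F_0$, the set contains a pair $(h_1,h_2)$ of transcendence degree one. Let $\F_1$ be the algebraic closure of $\F_0(h_1,h_2)$, and let $(x,y_1,y_2)$ be a generic point over $\F_1$ of a component that projects to $u$.

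Take a nonzero $\F_0$-derivation $\partial$ of $\F_1$, and extend it to $\F_1(x,y_1,y_2)$ by $\partial y_1=0$. Since $u$ is defined over $\F_0$, also $\partial y_2=0$. We have $\partial h_i=\lambda_iv_i$, where $v_i$ is a tangent vector to $W_i$ at $h_i$, and $\lambda_1,\lambda_2\in\F_1$ are not both zero. Applying $\partial$ to $h_i(x,y_i)=0$ gives
$$
\lambda_1\xi_1=-\partial x=\lambda_2\xi_2\,.
$$
So both $\lambda_i$ are nonzero and $\xi_1/\xi_2\in\F_1$. Hence $\alpha_1=\alpha_2$. The curves $\Gamma(h_1)$ and $\Gamma(h_2)$ then have the same generic point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:nonets}]
Write $N=|A|$ and $n=|H|$. Splitting $H$ into boundedly many parts, we may assume that it lies in one chart. We may also assume that $N$ is large and that $n\ge N$, since otherwise the trivial bound $dNn$ suffices. Then $p\ge N^{1+\eps}$ is large too.

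\smallskip
\emph{Reduction to one-parameter families.} Let $c_0$ be the constant of the forthcoming Theorem \ref{th:conc}. Discard the curves that are not $N^{1-c_0}$-rich. As long as at least $N^{1-c_0}$ curves remain, that theorem lets us set aside at least $N^{3/4}$ of them lying on an irreducible one-dimensional variety of bounded degree. When fewer remain, discard them. We obtain disjoint sets $H_j\subset W_j$, $1\le j\le J$, with
\begin{equation}\label{e:J}
J\le nN^{-3/4}\,.
\end{equation}
Discard also the $O(J)$ curves that are singular points of their $W_j$. In all we have lost
$$
O\big(N^{1-c_0}n+N^{2-c_0}+JN\big)=O\big(N^{1-c_0}n+N^{1/4}n\big)
$$
incidences. Keep the notation $H$, $H_j$ for the remaining curves, and put $n_j=|H_j|$. Each $h\in H$ now has well-defined invariants $\Gamma(h)$ and $\Gamma'(h)$.

\smallskip
\emph{The abscissa determines $\Gamma$.} Let $M$ be the number of tuples $(h_1,h_2,x,y_1,y_2)\in H^2\times A^3$ with
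$$
(x,y_1)\in h_1,\qquad (x,y_2)\in h_2,\qquad \Gamma(h_1)\ne\Gamma(h_2)\,.
$$
Let $U_{ij}$ be the set of composites of pairs from $H_i\times H_j$. It has $O(n_in_j)$ elements. It lies in a family of bounded complexity and dimension at most two, namely that of all composites of pairs from $W_i\times W_j$.

A tuple counted by $M$, with $h_1\in H_i$ and $h_2\in H_j$, gives an incidence between $(y_1,y_2)\in A\times A$ and some $u\in U_{ij}$. By Lemma \ref{lem:comp} this incidence determines $(h_1,h_2)$ up to $O(1)$ choices, and then $x$ up to $d$ choices. So \eqref{e:le}, H\"older's inequality and \eqref{e:J} give
\begin{align*}
M&\ll\sum_{i,j}\Big((N^2n_in_j)^{2/3}+N^2+n_in_j+\frac{N^2n_in_j}{p}\Big)\\
&\le N^{4/3}J^{2/3}n^{4/3}+J^2N^2+n^2+\frac{N^2n^2}{p}\ \ll\ \big(N^{5/6}+N^{1-\eps}\big)n^2\,.
\end{align*}

For $x\in A$ let $\sigma_x$ be the number of incidences with abscissa $x$. Let $\Gamma_x$ be the most frequent value of $\Gamma(h)$ among them, chosen arbitrarily if $\sigma_x=0$. Let $\tau_x$ be the number of them with $\Gamma(h)\ne\Gamma_x$. Each of the $\sigma_x$ incidences differs in $\Gamma$ from at least $\tau_x$ others. Hence $M\ge\sum_x\sigma_x\tau_x\ge\sum_x\tau_x^2$, and by the Cauchy--Schwarz inequality
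$$
\sum_{x\in A}\tau_x\le(NM)^{1/2}\ll\big(N^{11/12}+N^{1-\eps/2}\big)n\,.
$$
Exchanging the axes, we get curves $\Gamma'_y$, $y\in A$, and the same bound for the number of incidences $(x,y)\in h$ with $\Gamma'(h)\ne\Gamma'_y$.

\smallskip
\emph{Summing over the rectangles.} Put $c=\min(c_0,1/12,\eps/2)$. For a pair $\nu=(\Gamma,\Gamma')$ define
\begin{align*}
P_\nu&=\{x\in A:\Gamma_x=\Gamma\}\times\{y\in A:\Gamma'_y=\Gamma'\},\\
H_\nu&=\{h\in H:\Gamma(h)=\Gamma,\ \Gamma'(h)=\Gamma'\}\,.
\end{align*}
The sets $P_\nu$ are disjoint, and so are the sets $H_\nu$. We have shown that the original number of incidences is at most
\begin{equation}\label{e:decomp}
\sum_\nu I(P_\nu,H_\nu)+O(N^{1-c}n)\,.
\end{equation}
By \eqref{e:innet}, each $H_\nu$ lies in a net. By Lemma \ref{lem:net} and \eqref{e:le}, the sum in \eqref{e:decomp} is
$$
\ll\sum_\nu\Big((|P_\nu||H_\nu|)^{2/3}+|P_\nu|+|H_\nu|+\frac{|P_\nu||H_\nu|}{p}\Big)
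\le(N^2n)^{2/3}+N^2+n+N^{1-\eps}n\,.
$$
As $n\ge N$, this proves Theorem \ref{th:main}.

Under the hypothesis of Theorem \ref{th:nonets}, each $H_\nu$ lies in an algebraic set of dimension at most one and degree $O_t(1)$. Consider a component containing at least two curves of $H_\nu$. At most $d^2$ points of the plane lie on all its members, and any other point lies on $O_t(1)$ of them. Hence $I(P_\nu,H_\nu)\ll_t|P_\nu|+|H_\nu|$, and \eqref{e:decomp} gives \eqref{e:nonets}.
\end{proof}

\section{Concentration of rich curves}

It remains to prove the following.

\begin{theorem}\label{th:conc}
For every $d$ and $\eps$ there are $c_0>0$, $\Delta$ and $N_0$ with the following property. Let $|A|=N$ with $N_0\le N\le p^{1-\eps}$. Let $H\subset\Pi$ consist of at least $N^{1-c_0}$ curves, each $N^{1-c_0}$-rich in $A\times A$. Then some irreducible one-dimensional variety in $\Pi$ of degree at most $\Delta$ contains at least $N^{3/4}$ members of $H$.
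\end{theorem}

We first record a consequence of the theory of growth in linear groups, which began with Helfgott's theorem \cite{Hel}. We regard $PGL_2$ as an open subset of the projective space $\mathbb P^3$ of matrices.

\begin{lemma}\label{lem:pgl}
Let $\theta>0$ be small in terms of $\eps$, and let $N\le p^{1-\eps}$ be large in terms of $\theta$. Let $X,Y,S\subset PGL_2(\F)$ have at most $N^{1+\theta}$ elements each. Suppose that $g_2g_1^{-1}\in S$ for at least $N^{2-\theta}$ pairs $(g_1,g_2)\in X\times Y$. Then some line in $\mathbb P^3$ contains at least $N^{1-O(\theta)}$ elements of $X$, the implied constant being absolute.
\end{lemma}

\begin{proof}
We have $|X|\ge N^{1-2\theta}$. By the Cauchy--Schwarz inequality, the equation $g_2g_1^{-1}=g_2'g_1'^{-1}$ has at least $(|X||Y|)^{3/2}/K$ solutions, where $K=N^{6\theta}$. Tao's form of the Balog--Szemer\'edi--Gowers theorem \cite[Section 5]{Tao} then gives a $K^{O(1)}$-approximate subgroup $\Lambda$ with $|\Lambda|\le K^{O(1)}(|X||Y|)^{1/2}$, a translate of which contains at least $K^{-O(1)}|X|$ elements of $X$.

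Eberhard, Murphy, Pyber and Szab\'o \cite{EMPS} proved the following for any field. A finite symmetric set $\Lambda\subset GL_3(\F)$ with $|\Lambda^3|\le K'|\Lambda|$, $K'\ge2$, is covered by $K'^{O(1)}$ cosets of a subgroup $G$ which has a normal subgroup $G_0\subseteq\Lambda^{O(1)}$ with $G/G_0$ nilpotent; moreover $G\le\langle\Lambda\rangle$. We apply this through the adjoint representation. For small $\theta$ we get $|G_0|\le N^{1+O(\theta)}<p$.

Suppose $G_0$ is nontrivial. Its order is prime to $p$, so it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Its normaliser in $PGL_2(\F)$, which contains $G$, either has order at most $60$ or normalises a torus. Suppose instead that $G_0$ is trivial and $G$ is not. Then $G$ is nilpotent and centralises a nontrivial element, so it normalises a torus or lies in a unipotent subgroup.

In every case $G$ is covered by at most $60$ cosets of a torus or of a one-dimensional unipotent subgroup. Such a coset lies on a line in $\mathbb P^3$. So the translate of $\Lambda$ is covered by $N^{O(\theta)}$ lines, and the lemma follows.
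\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conc}]
Suppose the theorem fails for some $d,\eps$. Take a sequence of counterexamples with $c_0\to0$ and $\Delta,N_0\to\infty$, all in the same chart, and pass to an ultraproduct. We keep the letters $\F,A,H,N$ for the limit objects. The field $\F$ is algebraically closed of characteristic zero.

\smallskip
\emph{Coarse dimension.} For an internal set $X$, let $\bd(X)$ be the standard part of $\log|X|/\log N$. We work in a countable language that names $A$, $H$ and, for each degree and each rational $\theta>0$, the set of $N^{1-\theta}$-rich curves of that degree. For a tuple $a$ and a countable set $C$, let $\bd(a/C)$ be the infimum of $\bd(X)$ over $C$-definable sets $X\ni a$. After a further countable expansion of the language, the following hold; see \cite{Hru} and \cite[Section 2]{BB}.
\begin{itemize}
\item One has $\bd(a,b/C)=\bd(a/b,C)+\bd(b/C)$, and $\bd(a/C)=0$ if $a$ is algebraic over $C$.
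\item A nonempty $C$-definable set $X$ contains an element $a$ with $\bd(a/C)=\bd(X)$.
\item For countable $C'\supset C$, the type of $a$ over $C$ has a realisation $a'$ with $\bd(a'/C')=\bd(a/C)$.
\end{itemize}
The words ``algebraic'', ``generic'' and ``independent'' will refer to the field structure alone.

Apply Theorem \ref{th:inter} with $P=A\times A$ and $k=N^{1-\theta}$. For small $\theta$ its condition on $p$ holds along the sequence, since $p\ge N^{1+\eps}$. So the $N^{1-\theta}$-rich curves of a given degree form a set with $\bd\le1+O(\theta)$. Letting $\theta\to0$, we find that for a curve $u$ of any degree,
\begin{equation}\label{e:delta}
\bd\big(u\cap(A\times A)\big)=1\quad\Longrightarrow\quad\bd(u/C)\le1\,.
\end{equation}

We have $\bd(H)\ge1$. Among the irreducible varieties $W\subseteq\Pi$ with $\bd(H\cap W)\ge1$, choose one of least dimension $s$. By the choice of the counterexamples,
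\begin{equation}\label{e:curves}
\bd(H\cap W')\le3/4\quad\text{for every algebraic set $W'$ of dimension at most one,}
\end{equation}
so $s\ge2$. Replace $H$ by $H\cap W$, and let $C$ be a countable algebraically closed subfield over which $W$ is defined. By the minimality of $s$, for every countable $C'\supseteq C$,
\begin{equation}\label{e:generic}
h\in H\ \text{ and }\ \bd(h/C')=1\quad\Longrightarrow\quad h\text{ is generic in $W$ over $C'$.}
\end{equation}

\smallskip
\emph{A group configuration.} Consider the tuples $(h_1,h_2,x,y_1,y_2)\in H^2\times A^3$ with $(x,y_i)\in h_i$. By the Cauchy--Schwarz inequality there are at least $\sigma(A,H)^2/N$ of them. So we can choose one with $\bd(h_1,h_2,x,y_1,y_2/C)\ge3$. Each $y_i$ is algebraic over $h_i,x$, so additivity and \eqref{e:delta} force
$$
\bd(h_1/C)=\bd(h_2/h_1,C)=\bd(x/h_1,h_2,C)=1\,.
$$
By \eqref{e:generic}, $h_1$ and $h_2$ are independent generic points of $W$. Each of $x,y_1,y_2$ is transcendental over $C(h_1,h_2)$.

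Let $u$ be the composite of $(h_1,h_2)$ with generic point $(y_1,y_2)$, written in a chart. It is algebraic over $h_1,h_2$. Conversely, $h_2$ is a component of the correspondence obtained by following $h_1$ by $u$, so it is algebraic over $h_1,u$. Likewise $h_1$ is algebraic over $h_2,u$.

Since $\bd(y_1,y_2/u,C)\ge\bd(x/h_1,h_2,C)=1$, implication \eqref{e:delta} applies to $u$. Therefore
$$
\bd(h_i/u,C)=\bd(h_1,h_2/C)-\bd(u/C)\ge1,\qquad i=1,2.
$$
So $\bd(h_i/u,C)=\bd(u/C)=1$, and by \eqref{e:generic} each $h_i$ is generic in $W$ over $C(u)$.

To sum up, the tuples $h_1,h_2,u$ have transcendence degree $s$ over $C$, they are pairwise independent, and each is algebraic over the other two. They are the normalised equations of the curves with generic points $(x,y_1)$, $(x,y_2)$ and $(y_1,y_2)$ over $C(h_1,h_2,u)$. None of these curves is defined over $C$. It follows that any three of the six tuples are independent, apart from
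$$
\{h_1,h_2,u\},\quad\{h_1,x,y_1\},\quad\{h_2,x,y_2\},\quad\{u,y_1,y_2\}\,.
$$

These are the hypotheses of Hrushovski's group configuration theorem \cite[Chapter 5, Section 4]{Pil}. Its conclusion holds over a countable field $C'\supset C$ independent of the six tuples. There is a connected algebraic group $G$ of dimension $s$, acting faithfully and transitively on an algebraic curve, and there are $g_1,g_2\in G$ such that
\begin{equation}\label{e:config}
h_1,\ h_2,\ u\quad\text{are interalgebraic over $C'$ with}\quad g_1,\ g_2,\ g_2g_1^{-1}\,,
\end{equation}
respectively. Since $s\ge2$, the group $G$ is the affine group of the line or $PGL_2$; see \cite[Chapter 1, Section 6]{Pil}. In both cases we may take $G\subseteq PGL_2(\F)$.

Replace the six tuples by a realisation of their type over $C$ that still has coarse dimension $3$ over $C'$. All the computations above remain valid over $C'$. In particular the new tuples are independent of $C'$. As $C$ is algebraically closed, they satisfy the same polynomial relations over $C'$ as the old ones. So \eqref{e:config} holds for them too, with new $g_1,g_2$. Hence
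$$
\bd(g_1/C')=\bd(g_2/C')=\bd(g_2g_1^{-1}/C')=1,\qquad\bd(g_1,g_2/C')=2\,.
$$

\smallskip
\emph{The contradiction.} Let $Z\subset W\times G$ be a constructible relation over $C'$ that contains $(h_1,g_1)$ and has finite fibres in both directions. Fix a small $\theta>0$. Choose $C'$-definable subsets $X\ni g_1$, $Y\ni g_2$ and $S\ni g_2g_1^{-1}$ of $G$, each with $\bd<1+\theta$. We may assume that every element of $X$ is related by $Z$ to a member of $H$.

The set of pairs $(g,g')\in X\times Y$ with $g'g^{-1}\in S$ contains $(g_1,g_2)$, so it has $\bd\ge2$. Lemma \ref{lem:pgl}, applied along the sequence, gives a line $\ell\subset\mathbb P^3$ with $\bd(X\cap\ell)\ge1-O(\theta)$. The points of $W$ related by $Z$ to a point of $\ell$ form a constructible set of dimension at most one. Its intersection with $H$ has $\bd\ge1-O(\theta)$. For small $\theta$ this contradicts \eqref{e:curves}.
\end{proof}

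\begin{thebibliography}{99}

\bibitem{BB} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 627--681.

\bibitem{BZ} M. Bays and T. Zou, \emph{An asymmetric version of Elekes--Szab\'o via group actions}, preprint, 2024.

\bibitem{Bour} J. Bourgain, \emph{A modular Szemer\'edi--Trotter theorem for hyperbolas}, C. R. Math. Acad. Sci. Paris 350 (2012), 793--796.

\bibitem{EMPS} S. Eberhard, B. Murphy, L. Pyber and E. Szab\'o, \emph{Growth in linear groups}, arXiv:2107.06674.

\bibitem{EK} G. Elekes and Z. Kir\'aly, \emph{On the combinatorics of projective mappings}, J. Algebraic Combin. 14 (2001), 183--197.

\bibitem{ER} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A 89 (2000), 1--20.

\bibitem{ES} G. Elekes and E. Szab\'o, \emph{How to find groups? (And how to use them in Erd\H os geometry?)}, Combinatorica 32 (2012), 537--571.

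\bibitem{Fal} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.

\bibitem{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Hel} H. A. Helfgott, \emph{Growth and generation in $SL_2(\mathbb Z/p\mathbb Z)$}, Ann. of Math. 167 (2008), 601--623.

\bibitem{Hru} E. Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J. Form. Log. 54 (2013), 463--495.

\bibitem{Le} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.

\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MW} M. Makhul and A. Warren, \emph{Point-curve incidences over arbitrary fields}, arXiv:2612.28842.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{Phi} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383.

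\bibitem{Pil} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{RW} M. Rudnev and J. Wheeler, \emph{On incidence bounds with M\"obius hyperbolae in positive characteristic}, arXiv:2104.10534.

\bibitem{SZ} M. Sharir and J. Zahl, \emph{Cutting algebraic curves into pseudo-segments and applications}, J. Combin. Theory Ser. A 150 (2017), 1--35.

\bibitem{Sh} I. D. Shkredov, \emph{Modular hyperbolas and bilinear forms of Kloosterman sums}, J. Number Theory 220 (2021), 182--211.

\bibitem{SoTa} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations}, Proc. 23rd Annual Symposium on Computational Geometry, ACM, 2007, 227--231.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\bibitem{Tao} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica 28 (2008), 547--594.

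\bibitem{WW} A. Warren and J. Wheeler, \emph{Incidences of M\"obius transformations in $\F_p$}, arXiv:2107.12286.

\bibitem{Zhi} Yao Zhi, \emph{M\"obius expansion and pointwise energy transfer over arbitrary fields}, arXiv:2611.26661.

\end{thebibliography}

\end{document}
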